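\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\MP}{\textsc{Max-Power}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\var}[2]{\langle #1,#2\rangle}

\title{Unshuffling a Cube is Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A string is an \emph{$r$-th power} for the shuffle operation if it can be
split into $r$ identical subsequences. Recognizing squares ($r=2$) is
NP-complete even over two symbols, yet a longest square subsequence can be
approximated arbitrarily well in polynomial time. We prove that cubes and
higher powers behave differently. For every $r\ge3$, it is NP-hard to
distinguish $r$-th powers over $r+1$ symbols from strings that must lose a
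constant fraction of their symbols to become $r$-th powers. The alphabet
size is optimal. For squares, we show that under Gap-ETH three symbols
already rule out an efficient approximation scheme. Together with known
algorithms, this determines for every $r$ and every alphabet size which
kind of approximation scheme exists.
\end{abstract}

\section{Introduction}

A string $w$ is a \emph{shuffle} of $u_1,\ldots,u_r$ if its positions can be
partitioned into $r$ sets that spell $u_1,\ldots,u_r$ from left to right.
When the $u_j$ are all equal, we call $w$ an \emph{$r$-th power}. Second and
third powers are \emph{squares} and \emph{cubes}. We say that $w$ is
\emph{$\eps$-close} to an $r$-th power if deleting at most $\eps|w|$ symbols
turns it into one. The problem $\MP(r,k)$ asks, for a string over $k$
symbols, for a longest subsequence that is an $r$-th power. Equivalently, it
asks for the longest \emph{$r$-twins}, that is, $r$ disjoint identical
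subsequences.

Mansfield~\cite{Man} and Warmuth and Haussler~\cite{WH} studied shuffles of
strings that are given as part of the input. That problem is in P for a
fixed number of strings and is NP-complete when the number varies. Buss and
Soltys~\cite{BS}, and independently Rizzi and Vialette~\cite{RV}, proved that
recognizing squares is NP-complete. Buss and Soltys needed seven symbols and
conjectured that two suffice. Bulteau and Vialette~\cite{BV} proved the
conjecture.

The hardness in these theorems disappears once a small fraction of the
symbols may be discarded. Over any alphabet, the longest square subsequence
has a polynomial time approximation scheme (PTAS), as a special case of
Jiang's scheme for 2-interval patterns~\cite{Jia}. Axenovich, Person and
Puzynina~\cite{APP} showed that \emph{every} string over at most $r$ symbols
is $o(1)$-close to an $r$-th power. For $k\le r$ this gives an
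\emph{efficient} scheme (EPTAS), meaning one that achieves ratio $1-\eps$ in
time $f(\eps)n^{O(1)}$. Later work has treated extremal and random
strings~\cite{BZ,HP}. We know of no earlier result that excludes either kind
of scheme for any fixed~$r$.

This paper settles the existence of both kinds of scheme for all $r\ge2$
and all $k$:
\begin{center}
\begin{tabular}{c|c|l}
 & $k\le r$ & \multicolumn{1}{c}{$k\ge r+1$}\\ \hline
$r=2$ & EPTAS & PTAS, but no EPTAS under Gap-ETH\\
$r\ge3$ & EPTAS & no PTAS unless $\mathrm{P}=\mathrm{NP}$
\end{tabular}
\end{center}
The two lower bounds are new. The second holds even if the input is promised
to be an exact $r$-th power. (For fixed $k$, a constant ratio is always
achievable by keeping only the most frequent symbol.) We use Gap-ETH
\cite{Din2,MR} in the following form: for some $\alpha,\gamma>0$, no
$O(2^{\alpha n})$ time algorithm distinguishes satisfiable 3-CNF formulas
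with $n$ variables and $O(n)$ clauses from those in which every assignment
falsifies a $\gamma$ fraction of the clauses.

Both lower bounds use an encoding into $r+1$ symbols that tolerates a linear
number of deletions. It borrows periodic strings at widely separated scales
from deletion codes~\cite{BGH}, and it uses the synchronization strings of
Haeupler and Shahrasbi~\cite{HS}. The reduction for $r\ge3$ starts from
formulas whose clauses read their variables in increasing order. We prove a
PCP theorem for these by adapting Dinur's gap amplification~\cite{Din} and
applying the monotone expanders of Bourgain and Yehudayoff~\cite{BY}. Related
hardness results for structured instances are due to Dinur and
Meir~\cite{DM}, for de Bruijn graphs, and to Bonnet, Dumas and
Duron~\cite{BDD}, for graphs of bounded twin-width.

\section{Mathematical preliminaries}

A \emph{subword} consists of consecutive symbols, and $[n]=\{1,\ldots,n\}$.
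We describe $r$ disjoint copies of $u$ in $w$ by increasing maps
$f_1,\ldots,f_r:[|u|]\to[|w|]$ with disjoint images, called \emph{heads}.
Sorting the values $f_1(s),\ldots,f_r(s)$ for each $s$ keeps the maps
increasing, so we may assume $f_1(s)<\cdots<f_r(s)$. We begin with the known
algorithms.

\begin{lem}[\cite{APP,Jia}]\label{lem:alg}
$\MP(r,k)$ has an EPTAS if $k\le r$, and a PTAS if $r=2$.
\end{lem}
\begin{proof}
Let $k\le r$. By \cite[Theorem 2]{APP} there is an $n_0$ such that all strings
of length at least $n_0$ are $\eps$-close to $r$-th powers. Cut the input into
pieces of length between $n_0$ and $2n_0$, solve each piece exhaustively, and
concatenate the answers. Shorter inputs are solved exactly.

For $r=2$ we use Baker's layering method~\cite{Bak}. Let $(p_s,q_s)$ be the
pairs $(f_1(s),f_2(s))$ of an optimal solution. Put $b_0=0$ and
$b_{j+1}=\min\{q_s:p_s>b_j\}-1$, or $b_{j+1}=|w|$ if this set is empty. Every
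pair joins two consecutive intervals $(b_{j-1},b_j]$ and $(b_j,b_{j+1}]$.
Discard the pairs whose $j$ lies in the least used residue class modulo $c$.
This loses at most a $1/c$ fraction and splits the solution among subwords of
at most $c$ intervals each.

For a given subword and division into intervals, dynamic programming with one
pointer per interval finds the best solution of this form. A step either
skips a symbol or matches the symbols under two adjacent pointers. Every
solution arises this way, because among the first unprocessed endpoints of
the intervals, some two in adjacent intervals are always partners. Trying all
subwords and divisions, and combining the subwords by a second dynamic
program, takes time $|w|^{O(c)}$.
\end{proof}

Our reductions first build a string $W$ over a large alphabet and then encode
it. A solution for the encoded string may divide the code of one symbol among
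several heads. It therefore gives only the following weaker object in~$W$.

\begin{dfn}
A \emph{tuple} of $W$ is a sequence $p_1\le\cdots\le p_r$ of positions that
carry the same symbol. We say that its head $j$ \emph{covers} $p_j$. The tuple
is \emph{constant} if $p_1=p_r$. A \emph{chain} is a set of tuples that is
totally ordered by coordinatewise comparison. A chain is a
\emph{$\delta$-cover} if
\begin{itemize}
\item at most $\delta|W|$ positions are uncovered, and
\item there are at most $\delta|W|$ positions $p$ for which the chain contains
the constant tuples at both $p$ and $p+1$.
\end{itemize}
\end{dfn}
If one head of a tuple $\tau$ is strictly to the left of the same head of
$\tau'$ in a chain, then $\tau\le\tau'$ in every head. This takes the place of
the non-nesting property of~\cite{BS}.

\begin{lem}\label{lem:const}
Let a subword $S$ of $W$ be divided into cells of length at least two. Suppose
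each cell begins and ends with symbols that occur only once in $S$. Then a
$\delta$-cover has constant tuples in at most $2\delta|W|+1$ of these cells.
\end{lem}
\begin{proof}
Let $p$ and $p'$ be the first and last positions of $S$ with constant tuples.
A tuple that covers a position strictly between them lies entirely in $S$. So
at each cell boundary between $p$ and $p'$, either one of the two adjacent
positions is uncovered or both have constant tuples. There are at most
$2\delta|W|$ such boundaries.
\end{proof}

The next lemma is where the alphabet size $r+1$ is used. If the tuples of a
chain have nonnegative weights, the \emph{load} of a position is the total
weight of the tuples covering it.

\begin{lem}\label{lem:morph}
For all $r\ge2$, $g\ge1$ and $\delta>0$ there are $\eps>0$ and a nonerasing
morphism $h:[g]^*\to\{0,\ldots,r\}^*$ with the following property. If $h(W)$
is $\eps$-close to an $r$-th power, then $W$ has a weighted $\delta$-cover in
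which all loads are at most $r^2(r+1)$, and all but $\delta|W|$ loads are at
least $1/2$.
\end{lem}
\begin{proof}
Take an integer $K\ge\max(2,4gr^2(r+5)/\delta)$ and put
$N_\sigma=K^{g+1-\sigma}$. Starting from $R_1=1$, define
\[
T_\sigma=(0^{R_\sigma}1^{R_\sigma}\cdots r^{R_\sigma})^{N_\sigma},
\qquad R_{\sigma+1}=r|T_\sigma|+1 .
\]
Let $P=2r|T_g|+1$ and
\[
h(\sigma)=T_\sigma\,0^P\,1\,2^P,\qquad \eps=\delta/(2|h(g)|).
\]
Suppose heads $f_1<\cdots<f_r$ embed $u$ in $h(W)$ and miss at most
$\eps|h(W)|$ symbols. Call a position of $W$ \emph{intact} if no symbol of its
image is missed. At most $\delta|W|/2$ positions are not intact.

Consider one of the $N_\sigma$ periods of $T_\sigma$ at an intact position. In
each of its $r+1$ runs, some head takes at least $R_\sigma/r$ symbols. There
are only $r$ heads, so one head does this in two runs. Choose such a head. The
interval of $u$ that it maps into the period is a \emph{$\sigma$-mark},
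\emph{owned} by that head. A $\sigma$-mark contains two different symbols and
is longer than every $T_\tau$ with $\tau<\sigma$.

Marks with the same owner are disjoint. Hence, for any gap between adjacent
positions of $h(W)$, at most $r^2$ marks have an image under some head that
straddles the gap. Call a gap a \emph{$\sigma$-cut} if it ends one of the four
displayed pieces of some $h(\tau)$, or if it separates two runs of a $T_\tau$
with $\tau>\sigma$. There are at most $(r+5)N_{\sigma+1}|W|$ such gaps. Give
each $\sigma$-mark weight $1/N_\sigma$, and discard it if one of its images
straddles a $\sigma$-cut. The discarded weight is at most
$gr^2(r+5)|W|/K\le\delta|W|/4$.

Each image of a surviving $\sigma$-mark lies in a single piece. It contains two
different symbols, so this piece is a $T_\tau$ with $\tau\le\sigma$. Its length
forces $\tau=\sigma$. Thus the mark determines a tuple of $W$, to which we add
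its weight. These tuples form a chain, since each records where the heads send
some position of $u$. As $T_\sigma$ has fewer than $(r+1)N_\sigma$ run
boundaries, all loads are at most $r^2(r+1)$. Each intact position contributed
marks of total weight one, and at most $\delta|W|/2$ of these positions lost
more than half of that weight. This proves the assertions about loads.

It remains to show that there cannot be constant tuples at both $p$ and $p+1$
when $p$ is intact. If there were, some interval of $u$ would be mapped by
every head into the subword $T_\sigma0^P12^PT_\tau$ at these positions,
beginning in $T_\sigma$ and ending in $T_\tau$. Some head takes more than
$2|T_g|$ symbols of $0^P$. These correspond to an interval $I$ of zeros in $u$.
It is too long to fit in $T_\sigma$ and $T_\tau$, so every head maps part of
$I$ into $0^P$. Likewise, every head maps part of an interval $J$ of twos into
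$2^P$. The middle symbol $1$ is the image of some position $s$ of $u$, which
must lie between $I$ and $J$. But then every head maps $s$ to this same
symbol, and the images are not disjoint.
\end{proof}

Call $W$ \emph{$c$-cyclic} if it is given as a shuffle of at most $c$ strings
over disjoint alphabets, each of the form $(a_1\cdots a_N)^b$ with
$a_1,\ldots,a_N$ distinct. The numbers $N$ and $b$ are unrestricted and may
differ from one string to the next.

\begin{lem}\label{lem:enc}
Fix $r\ge2$, $c$ and $\delta>0$. There are $C,\eps>0$ and a polynomial time
algorithm that maps each $c$-cyclic $W$ to a string $w$ over $r+1$ symbols, with
$|W|\le|w|\le C|W|$, such that:
\begin{itemize}
\item[\rm(a)] if $W$ is $\theta$-close to an $r$-th power, where $\theta\ge0$,
then $w$ is $C\theta$-close to one;
\item[\rm(b)] if $w$ is $\eps$-close to an $r$-th power, then $W$ has a
$\delta$-cover.
\end{itemize}
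\end{lem}
\begin{proof}
We use the self-matching property of synchronization strings~\cite{HS,CHLSW}.
For every $\eta>0$ there is a finite alphabet over which a string $S$ of any
length $N$ can be constructed deterministically in polynomial time, with the
following property. If $s_1<\cdots<s_m$ and $s'_1<\cdots<s'_m$ satisfy
$s_i\ne s'_i$ and $S_{s_i}=S_{s'_i}$ for all $i$, then $m\le\eta N$.

In the $i$-th constituent $(a_1\cdots a_N)^b$ of $W$, rename $a_s$ as
$(i,S_s)$. The alphabet now has bounded size. Apply Lemma~\ref{lem:morph} with
$\delta/2$ to obtain $w$. Since $w$ is the image of $W$ under a morphism with
bounded image lengths, (a) holds.

For (b), take the weighted cover of the renamed string. Call a tuple
\emph{false} if its positions do not all carry the same symbol of $W$. Fix a
constituent and two heads $j,j'$, and consider the tuples of this constituent
whose original symbols differ at $j$ and $j'$. Choose a maximal subfamily with
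distinct positions for head $j$ and distinct positions for head $j'$. It splits
into fewer than $2b$ segments, during each of which both heads stay in one
period. So it has at most $2b\eta N$ members. Every tuple under consideration
shares one of these two positions with a member, so their total weight is at
most $4r^2(r+1)b\eta N$.

The products $bN$ sum to $|W|$. Hence the false tuples have total weight at
most $4r^4(r+1)\eta|W|$. Removing them uncovers at most $8r^5(r+1)\eta|W|$
positions of load at least $1/2$. For small $\eta$, what remains is a
$\delta$-cover of~$W$.
\end{proof}

\section{Main Result}

\begin{thm}\label{thm:main}\leavevmode
\begin{itemize}
\item[\rm(a)] For each $r\ge3$ there are $\eps>0$ and a polynomial time
reduction that maps a 3-CNF formula of size $n$ to a string $w$ of length at
most $n^{1+o(1)}$ over $r+1$ symbols. If the formula is satisfiable, then $w$
is an $r$-th power. Otherwise $w$ is not $\eps$-close to an $r$-th power.
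\item[\rm(b)] Under Gap-ETH, $\MP(2,3)$ has no EPTAS.
\end{itemize}
\end{thm}
Theorem~\ref{thm:main} and Lemma~\ref{lem:alg} give the table in the
introduction. The length bound in (a) also shows that, under the Exponential
Time Hypothesis, the two cases cannot be told apart in time $2^{|w|^{1-\eta}}$
for any $\eta>0$.

\begin{dfn}
Let the variables of a formula be linearly ordered, and let its clauses be
listed as triples of \emph{terms}. A term is a literal or the false constant
$\bot$. The formula is \emph{ordered} if, for each $j\in[3]$, the variables
appearing in the $j$-th terms strictly increase along the list of clauses.
\end{dfn}

\begin{thm}\label{thm:ord}
There are $\gamma>0$ and a polynomial time reduction that maps a 3-CNF formula
$\varphi$ of size $n$ to an ordered formula $\Phi$ with $M\le n^{1+o(1)}$
clauses. If $\varphi$ is satisfiable, so is $\Phi$. Otherwise every assignment
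falsifies at least $\gamma M$ clauses of $\Phi$.
\end{thm}

We prove Theorem~\ref{thm:ord} at the end of the paper. For now, fix $r\ge3$
and take $\Phi$ as given by it. By concatenating disjoint copies, we may assume
that $M$ exceeds any required constant.

Remove unused variables. Replace each $\bot$ by its own new \emph{blank}
variable, inserted so that the formula stays ordered, and put $M$ more blank
variables at the start of the order. Blank variables always count as false.
There are now $N\le4M$ variables. The $j$-th term of clause $s$ uses variable
$g_j(s)$, where $g_j$ is strictly increasing and $g_j(s)>M$.

The string $W_\Phi$ will be a concatenation of a constant number of
\emph{sections}, each of which interleaves up to $r$ \emph{streams}. Put
\[
d_1=0,\quad d_2=1,\quad d_3=3,\quad d_j=10^j\ \ (4\le j\le r),\quad d=d_r.
\]
There is a stream for each integer $i$ with $|i|\le3d$. It occurs in sections
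$i+d_1,\ldots,i+d_r$. The differences of distinct $d_j$ are all different, so
\begin{equation}\label{eq:sidon}
\text{two streams have at most one section in common.}
\end{equation}
Four \emph{data streams} carry the formula. Stream $1$ is the \emph{variable
stream}, and streams $0,2,3$ are the \emph{ports} for the first, second and
third terms. Their first three sections are:
\begin{center}
\begin{tabular}{l|cccc}
 & variables & port 1 & port 2 & port 3\\ \hline
stream & 1 & 0 & 2 & 3\\
sections & 1, 2, 4 & 0, 1, 3 & 2, 3, 5 & 3, 4, 6
\end{tabular}
\end{center}
The ports meet each other in section $3$. They meet the variable stream in
their \emph{link sections} $1$, $2$ and $4$. Each section $t\ne3$ containing a
data stream also has a \emph{helper}, which is stream $t-3$ if $t\le2$ and
stream $t$ if $t\ge4$.

Each port has $M$ \emph{slots}, and every other stream has $N$ slots. Each
slot has its own pair of symbols, an opening and a closing \emph{bracket}. A
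section consists of $N$ \emph{cells}. Slot $s$ of a stream lies in cell $s$ of
each of the stream's sections, with one exception: in its link section, port
$j$ has slot $s$ in cell $g_j(s)$. A cell is written as the opening brackets of
its slots, then a \emph{gadget} over $\{x,y,z\}$, then the closing brackets.

For the $j$-th term of clause $s$, let $(a_j,\bar a_j)$ be $(y,x)$ if the term
is negated and $(x,y)$ otherwise. The gadgets are as follows.
\begin{center}
\begin{tabular}{l|l|c}
cell & gadget & helper takes\\ \hline
cell $s\le M$ of section 3 & $z\,a_1a_2a_3\,z\,z$ & \\
cell $g_j(s)$ of link section of port $j$, not blank & $a_j\,\bar a_j\,z\,a_j\,z$ & $z$\\
the same, with $g_j(s)$ blank & $a_j\,z$ & \\
any other cell of slot $s$ of port $j$ & $z\,a_j\,z$ & $z$\\
any other cell of a non-blank variable slot & $x\,y\,x$ & $x$
\end{tabular}
\end{center}
All other gadgets are initially empty. Whenever a helper takes a symbol in
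cell $s$, we append that symbol to the gadgets of the other $r-1$ cells of the
helper's slot $s$. Nothing is appended in sections $1$ to $4$. The string
$W_\Phi$ is the concatenation of the sections in increasing order. It has
length $O(M)$ and is $O(1)$-cyclic.

The cells in the first three rows of the table are called \emph{test cells}.
Each clause has four of them, one \emph{clause cell} and three \emph{link
cells}. Every test cell contains $r$ slots. We start with the easier direction
of the reduction.

\begin{lem}\label{lem:yes}
If $\Phi$ is satisfiable, then $W_\Phi$ is an $r$-th power.
\end{lem}
\begin{proof}
Fix a satisfying assignment and select one true term in each clause. We give
each slot a \emph{content}. A non-blank variable slot gets $xy$ if the variable
is true and $yx$ if it is false. A slot of port $j$ gets $za_j$ if its term is
selected and $a_jz$ otherwise. A helper's slot gets the symbol it takes, if
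any. All other contents are empty.

Every gadget is a shuffle of the contents of its slots. The main case is
$a\bar azaz$. Here the contents of the variable and the port are one of
$(a\bar a,za)$, $(a\bar a,az)$ and $(\bar aa,az)$, and each choice leaves one
$z$ for the helper. The other cases are immediate.

Let $u$ list the streams in order and the slots of each stream in order,
writing each slot as its content between its brackets. Head $j$ reads stream
$i$ from section $i+d_j$. This splits $W_\Phi$ into $r$ copies of $u$.
\end{proof}

For the converse, fix a $\delta$-cover of $W_\Phi$.

\begin{dfn}
A test cell satisfies the \emph{Bracket Condition} if all its positions are
covered and, for each bracket in it, the chain contains the tuple formed by the
$r$ distinct occurrences of that bracket.
\end{dfn}

\begin{lem}\label{lem:bracket}
All but $O(\delta M+1)$ test cells satisfy the Bracket Condition. The implied
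constant depends only on $r$.
\end{lem}

Before proving this, we show how it yields an assignment.

\begin{lem}\label{lem:no}
Some assignment satisfies every clause whose four test cells satisfy the
Bracket Condition.
\end{lem}
\begin{proof}
Consider a test cell in section $t$ that satisfies the condition. Choose a
tuple $\tau$ covering the first symbol of its gadget, say with head $j$. We say
that the cell is \emph{claimed} by its slot from stream $t-d_j$. The tuple
$\tau$ lies between the two bracket tuples of this slot, so it has one head in
the gadget of each of the slot's $r$ cells. This has two consequences.
\begin{itemize}
\item[(i)] The first symbol of the claimed gadget occurs in the gadget of every
cell of the claiming slot.
\item[(ii)] A slot cannot claim two cells whose gadgets begin with different
symbols. The two tuples would occur in opposite orders in the two cells.
\end{itemize}

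Only data streams can claim cells. Indeed, the other streams in sections $1$ to
$4$ are the helpers $-2,-1,4$ and, when $r>3$, some streams $i<-3$. The latter
are excluded by (i), since all gadgets in section $i$ are empty. A slot of one
of these helpers in a link cell has index $s>M$. It also lies in cell $s$ of
section $-2$, $0$ or $5$, respectively. Ports have no slots in these cells, and
the helpers $-3$ and $5$ take nothing at index $s$. So the gadget there is $z$
or is empty, whereas a link gadget begins with $x$ or $y$. A blank variable slot
cannot claim a cell either, because its gadget in another link section is empty.

Set a variable to true if and only if its slot claims a cell whose gadget
begins with $x$. Consider a clause as in the lemma. Its clause gadget begins
with $z$, and the clause cell is claimed by some port $j$. By (ii), this slot
does not claim its link cell, so the variable slot does. Thus the variable is
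not blank. If the term is positive, the link gadget begins with $x$ and the
variable is true. If it is negated, the gadget begins with $y$ and the variable
is false by (ii). In both cases the clause is satisfied.
\end{proof}

Choose $\delta$ so that the bound in Lemma~\ref{lem:bracket} is less than
$\gamma M$ for large $M$, and encode $W_\Phi$ by Lemma~\ref{lem:enc}.
Lemmas \ref{lem:yes} and~\ref{lem:no} then give Theorem~\ref{thm:main}(a),
subject to Lemma~\ref{lem:bracket} and Theorem~\ref{thm:ord}.

\paragraph*{The Bracket Condition.}
The idea is that a cell with $r$ streams keeps all $r$ heads occupied.

\begin{proof}[Proof of Lemma~\ref{lem:bracket}]
A \emph{phase} is a maximal segment of the chain during which no head changes
section. There are $O(1)$ phases. Call a nonempty cell \emph{regular} if all
its positions are covered, it contains no constant tuple, and each head visits
it in at most one phase. By Lemma~\ref{lem:const}, all but $O(\delta M+1)$
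nonempty cells are regular. So it suffices to prove the Bracket Condition for a
test cell whose slots lie only in regular cells.

Say that a head \emph{serves} a slot in a cell if it covers one of the slot's
brackets there. A tuple covering a bracket in a regular cell is not constant,
so it occupies at least two sections of the bracket's stream. By
(\ref{eq:sidon}), its phase determines the stream. Hence each head serves at
most one slot in a regular cell. Every slot there must be served. So if the
cell has $r-e$ slots, each is served by at most $1+e$ heads.

Now take a slot of our test cell, and let $i$ be its stream. Since
$1-d\le i\le4$, all sections of stream $i$ contain $r$ streams. Only a port can
be absent from a cell of one of its sections, and one of the three ports is
present in the test cell. By (\ref{eq:sidon}), the $r$ cells of our slot lack at
most two slots in total. Thus there are at most $r+2$ pairs consisting of a
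head and a cell in which that head serves our slot.

Every phase with a tuple on one of the slot's brackets accounts for $r$ of
these pairs. By regularity, different phases account for different pairs. Since
$r+2<2r$, there is only one such phase. It covers all $r$ occurrences of both
brackets, so it has one head in each of the stream's sections. The two required
tuples therefore belong to it.
\end{proof}

\paragraph*{Ternary squares.}
We next prove Theorem~\ref{thm:main}(b). Here the assignment will be stored in
the offsets between sections. Let $\varphi$ be a Gap-ETH instance with $n$
variables. Fix a constant $m$, put $\ell=\lceil n/m\rceil$, and index the
variables by pairs $(j,e)$ with $j\in[m]$ and $0\le e<\ell$.

There are \emph{parties} $0,\ldots,m+2$, and party $j$ holds an integer
$i_j\ge0$. The vector $\mathbf i=(i_0,\ldots,i_{m+2})$ defines an assignment:
variable $(j,e)$ is true if the $e$-th base 4 digit of $i_{j+1}$ minus that of
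$i_j$ is $2$ or $3$ modulo $4$. Conversely, given an assignment $(b_{j,e})$, put
\begin{equation}\label{eq:honest}
i_0=i_1=i,\qquad i_{j+1}=i_j+\sum_e2b_{j,e}4^e\ \ (j\in[m]),\qquad
i_{m+2}=i_{m+1}.
\end{equation}
Every carry is $0$ or $1$, so this vector defines the given assignment for
every $i\ge0$.

A clause depends on at most six digits. A \emph{fault} is a clause together
with values of these digits that falsify it. Number the faults $1,\ldots,M$,
where now $M=O(n)$. A party \emph{objects} to a fault if one of its digits
differs from the value that the fault specifies. Parties $0$ and $m+2$ never
object. For the vectors (\ref{eq:honest}) of a satisfying assignment, every
fault draws an objection. In a no-instance, every vector leaves at least
$\gamma'M$ faults without an objection, where $\gamma'=\gamma/4^6$ and $\gamma$
is the Gap-ETH constant.

Let $Q=Bm4^\ell$, with the constant $B$ to be chosen last. The string $W$ has
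$T=2m+6$ sections, and sections $2j+1$ and $2j+2$ belong to party $j$. Each
section has $QM$ cells $(i,R)$, for $0\le i<Q$ and $R\in[M]$, in lexicographic
order. For $1\le t<T$, stream $t$ has a pair of brackets in every cell of
sections $t$ and $t+1$. These symbols are indexed by $(t,i,R)$ if $t$ is odd,
but only by $(t,R)$ if $t$ is even. A cell consists of a gadget enclosed in the
brackets of its streams, with the odd stream outermost.

The gadgets in sections $1$ and $T$ are empty. Those in section $2$ are
$c_3c_2$, and those in section $T-1$ are $c_{T-2}c_{T-1}$. For $3\le t\le T-2$,
the gadget of cell $(i,R)$ in section $t$ is
\[
\begin{array}{ll}
c_t\,c_{t-1}\,c_t\,c_{t+1}&\text{if its party, holding $i$, objects to $R$,}\\
c_t\,c_{t-1}\,c_{t+1}\,c_t&\text{otherwise.}
\end{array}
\]
Then $W$ is $2T$-cyclic and $2TQM\le|W|\le8TQM$.

\begin{lem}\label{lem:sqyes}
If $\varphi$ is satisfiable, then $W$ is $(4/B)$-close to a square.
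\end{lem}
\begin{proof}
Fix a satisfying assignment. For each $i<Q-m4^\ell$ and each $R$, keep the cells
$(i_j,R)$ of party $j$ given by (\ref{eq:honest}). Delete the other cells, which
form a $1/B$ fraction of each section. For fixed $i$ and $R$, let $t^*$ be the
first section whose party objects. For $2\le t\le T-2$, give stream $t$ the
content $c_{t+1}c_t$ if $t<t^*$ and $c_tc_{t+1}$ if $t\ge t^*$. Streams $1$ and
$T-1$ have empty content. Every gadget is a shuffle of the contents of its
streams. As in Lemma~\ref{lem:yes}, the remaining string is a square.
\end{proof}

\begin{lem}\label{lem:sqno}
There is $\delta>0$, depending only on $m$ and $\gamma$, such that $W$ has no
$\delta$-cover when $\varphi$ is a sufficiently large no-instance.
\end{lem}
\begin{proof}
Suppose a $\delta$-cover exists. Its tuples are now pairs. Let \emph{few} mean
$O(\delta QM+1)$, with a constant depending only on $m$. A pair is
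\emph{internal} if both its positions lie in one section, and is a \emph{cross
pair} otherwise. By Lemma~\ref{lem:const}, all but few odd brackets are covered
by cross pairs.

We claim the same for even brackets. Consider an odd section $t>1$. Its
internal pairs precede all pairs joining sections $t$ and $t+1$, so their first
heads stay within the first few cells. Let $J$ be the interval spanned by their
second heads. Pairs joining sections $t-1$ and $t$ precede the internal pairs.
So an even bracket strictly inside $J$, and beyond the first few cells, can be
covered only by the second head of an internal pair. Each cell whose two even
brackets are covered in this way forces the first head to advance. Hence $J$
meets few cells, and internal pairs visit few cells. Even sections $t<T$ are
symmetric, and the claim follows.

Fix a stream $t$. Call a cell of section $t$ or $t+1$ \emph{good} if both its
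brackets from this stream are covered by cross pairs. Take a good cell $E$ of
section $t$. Let the last cross pair at its opening bracket end in cell $E'$,
and let the first cross pair at its closing bracket end in $E''\ge E'$. The map
$E\mapsto E'$ is strictly increasing. If $E''\ne E'$, then no cross pair covers
the closing bracket of $E'$, so $E'$ is not good. Thus $E''=E'$ for all but few
$E$, and in this case we \emph{link} $E$ to $E'$.

A \emph{column} is a sequence of $T$ linked cells, one in each section, with all
positions covered. All but few cells lie in columns, and the columns appear in
the same order in every section. The bracket indices force a column to use one
fault $R$, and one value $i_j$ for each party $j$. A gadget symbol in a column
lies between linked brackets, so any pair that covers it joins it to the
previous or the next cell of the column.

In every column, some party objects to $R$. Suppose not. We show by induction
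on $t=2,\ldots,T-2$ that cells $t$ and $t+1$ of the column are joined by a pair
on $c_{t+1}$ and by a later pair on $c_t$. This holds for $t=2$ because cell $1$
has an empty gadget. For $t>2$ the gadget is $c_tc_{t-1}c_{t+1}c_t$. Its
$c_{t+1}$ does not occur in cell $t-1$, so it is paired forwards. If its last
$c_t$ were paired backwards, the induction hypothesis would give a subsequence
$c_tc_{t-1}c_t$ in cell $t-1$, which has only one $c_t$. So it too is paired
forwards. This completes the induction, and the case $t=T-2$ contradicts the
gadget $c_{T-2}c_{T-1}$.

Finally, consider the offsets $(i_j-i_0)_j$. If they change between two
consecutive columns, then some section has at least $M$ cells between those
columns. So they change $O(\delta Q+1)$ times. For small $\delta$, at least
$Q/2$ values of $i$ therefore have the property that all columns with $i_0=i$
use the same vector $\mathbf i$. For each such $i$, at least $\gamma'M$ cells
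$(i,R)$ of section $1$ lie in no column. This gives $\gamma'QM/2$ cells outside
columns, which is impossible for small $\delta$ and large $n$.
\end{proof}

Apply Lemma~\ref{lem:enc} with $r=2$, $c=2T$ and this $\delta$. Its constants
$C$ and $\eps$ do not depend on $B$, so we may take $B\ge8C/\eps$. The resulting
ternary string has length $O(n4^{n/m})$. It is $(\eps/2)$-close to a square if
$\varphi$ is satisfiable, and is not $\eps$-close in a no-instance. An EPTAS
running in time $f(\cdot)|w|^a$, with accuracy $\eps/4$, would distinguish the
cases in time $2^{2an/m}n^{O(1)}$. Taking $m>2a/\alpha$ contradicts Gap-ETH. This
proves Theorem~\ref{thm:main}(b).\hfill$\qed$

\paragraph*{Ordered formulas.}
Only Theorem~\ref{thm:ord} remains. We first obtain a constant gap for tests
that read their variables through a restricted group of permutations. We then
convert these permutations into increasing maps.

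\begin{dfn}
A \emph{space} of \emph{height} $h$ is a product
$X=\Z_{n_1}\times\cdots\times\Z_{n_h}$. A map $\pi:X\to X$ is \emph{triangular}
if $\pi(x)_i-x_i$ depends only on $x_1,\ldots,x_{i-1}$, for each $i$. A
\emph{system} of arity $q$ with $D$ \emph{kinds} consists of triangular maps
$\pi_{\kappa,1},\ldots,\pi_{\kappa,q}$ for each $\kappa\in[D]$, and a
\emph{test} for each $(\kappa,x)\in[D]\times X$. The test is a predicate on the
values $F(\pi_{\kappa,1}x),\ldots,F(\pi_{\kappa,q}x)$ of an assignment
$F:X\to\Sigma$.
\end{dfn}
Triangular maps form a group of permutations. If $g$ and all the $\pi_a$ are
triangular, so is $(a,x)\mapsto(ga,\pi_ax)$. The \emph{gap} of any collection of
tests is the least fraction of them that an assignment can fail. A
\emph{constraint graph} has variables as vertices and one test on each edge.

We use the following published results.
\begin{enumerate}
\item[(F1)] 3-SAT instances of size $n$ reduce in polynomial time to constraint
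graphs with $n(\log n)^{O(1)}$ vertices, constant degree and a fixed alphabet.
The gap is zero for satisfiable instances and at least a positive constant
otherwise~\cite{Din}.
\item[(F2)] Let $G$ be a $\Delta$-regular constraint graph over $\Sigma$, with a
loop at each vertex and with nontrivial eigenvalues at most $\lambda<\Delta$ in
absolute value. For fixed $t$, one can compute in polynomial time a constraint
graph $G^t$ on the same vertices, with one edge for each walk of length $t$. Its
alphabet depends only on $\Sigma,\Delta,t$. It is satisfiable if $G$ is, and
$\gap(G^t)\ge\beta\sqrt t\,\min(\gap(G),1/t)$, where $\beta>0$ depends only on
$\Sigma,\Delta,\lambda$~\cite{Din}.
\item[(F3)] For a finite group $X$, one can find in time polynomial in $|X|$ a
symmetric list of $O(\log|X|)$ elements whose Cayley graph has normalized second
eigenvalue at most $1/2$~\cite{AR,WX}.
\item[(F4)] Every 4-regular graph has a 2-lift whose new eigenvalues are all at
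most $2\sqrt3$~\cite{MSS}.
\item[(F5)] There are constants $c,\Delta>0$ such that, for every large $D$, one
can construct in polynomial time strictly increasing partial maps
$\psi_1,\ldots,\psi_\Delta$ on $[D]$ with $|\bigcup_j\psi_j(S)|\ge(1+c)|S|$
whenever $|S|\le D/2$~\cite{BY}.
\end{enumerate}

\begin{lem}\label{lem:round}
Fix an alphabet $\Sigma$. There are $D_0$ and $\gamma_0>0$ with the following
property. A system on $X$ with arity at most $12$, at most $|\Sigma|$ symbols,
at most $D_0$ kinds and gap $\rho$ can be transformed in polynomial time into a
Boolean system with arity $12$ and $D_0$ kinds. The new space has size
$O(|X|\log|X|)$, and the height grows by $O(\log\log|X|)$. The new gap is zero if
$\rho=0$, and is at least $\min(2\rho,\gamma_0)$.
\end{lem}
\begin{proof}
We carry out the three steps of Dinur's amplification with triangular maps.
Each step preserves satisfiability. By duplicating symbols and reads, assume
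that the alphabet is $\Sigma$ and the arity is $12$. Let $D$ be the number of
kinds.

\emph{Step 1: an expander.} The maps $+1$ and $+2$ on $\Z_5$ generate the graph
$K_5$. A 2-lift replaces each generator $g$ by a map
$(a,b)\mapsto(ga,b+s_g(a))$ with $b\in\Z_2$. Repeating (F4), in the manner of
Bilu and Linial~\cite{BL}, gives spaces $A$ of size $5\cdot2^j$ with triangular
maps $g_1,g_2$ that generate a 4-regular graph of second eigenvalue at most
$2\sqrt3$. Let $\mathcal B$ be the list from (F3), and take the smallest $A$ with
$|A|\ge\max(D,|\mathcal B|)$. As $|A|=O(\log|X|)$, exhaustive search finds the
lifts in polynomial time.

Assign to the points $a\in A$ kinds $\kappa(a)$ and entries $b(a)$ of
$\mathcal B$, each as evenly as possible. Let $G$ be the 60-regular graph on
$V=A\times X$ generated by the 15 triangular maps
\[
(a,x)\mapsto(g_ia,x),\qquad (a,x)\mapsto(a,x+b(a)),\qquad
(a,x)\mapsto(a,\pi_{\kappa(a),i}\,x),
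\]
their inverses, and 30 copies of the identity.

Given $S\subseteq V$, form $S^*$ by rounding $S$ to its majority on each fibre
$A\times\{x\}$. At least $\Omega(|S\triangle S^*|)$ edges of the first type leave
$S$. By (F3), at least $\Omega(\min(|S^*|,|V\setminus S^*|))$ edges of the second
type leave $S^*$, and all but $O(|S\triangle S^*|)$ of these leave $S$. So the
edge expansion of $G$ is at least an absolute constant. Cheeger's inequality and
the loops give an absolute bound $\lambda<60$ for (F2).

The label of $(a,x)$ consists of its own \emph{value} in $\Sigma$ and 12 guessed
values. Edges of the first type require equal values. The edge given by
$\pi_{\kappa(a),i}$ requires that the $i$-th guess equal the value at its other
end, and that the guesses pass test $(\kappa(a),x)$. Other edges impose nothing.

Suppose a labeling violates a fraction $\theta$ of the edges. Let $F(x)$ be a
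most frequent value in the fibre of $x$. By the expansion of $A$, only an
$O(\theta)$ fraction of the vertices disagree with $F$. The reads are
permutations, and each kind is used at least $|A|/(2D)$ times. So $F$ fails an
$O(\theta)$ fraction of the tests. Thus $\gap(G)=\Omega(\rho)$, with a constant
independent of $D$.

\emph{Step 2: powering.} Form $G^t$, and call its alphabet $\Lambda$. Index the
words of length $t$ in the generators by $U=\Z_{60^t}$. The edges of $G^t$ are
the pairs $e=(\omega,v)\in U\times V$. The edge $e$ runs from $v$ to $\omega(v)$,
and each map $\omega$ is triangular.

\emph{Step 3: a Boolean alphabet.} We use the long code~\cite{BGS}, read through
differences. Let $Y=\Z_2^{\Lambda\times\Lambda}$, with pointwise multiplication.
The new space is $U\times V\times Y$, so an assignment gives a function
$f_e:Y\to\Z_2$ for each edge. Write $\partial_\alpha f(y)=f(y+\alpha)+f(y)$. Let
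$\chi_e\in Y$ be the indicator of the label pairs that $e$ allows. For
$\xi\in\Z_2^\Lambda$, define $\xi_1,\xi_2\in Y$ by $\xi_1(\sigma,\tau)=\xi(\sigma)$
and $\xi_2(\sigma,\tau)=\xi(\tau)$.

A kind is a quadruple $(\alpha,\alpha',\xi,\nu)\in Y^2\times\Z_2^\Lambda\times U$.
For $e=(\omega,v)$, put $e'=(\omega+\nu,v)$ and $e''=(\omega+\nu,\omega(v))$. The
test at $(e,y)$ checks that
\begin{gather}
\partial_\alpha\partial_{\alpha'}f_e(y)=0,\quad
\partial_{\alpha\alpha'}f_e(y)=\partial_\alpha f_e(y)\,\partial_{\alpha'}f_e(y),\quad
\partial_{\chi_e}f_e(y)=1,\label{eq:own}\\
\partial_{\xi_1}f_e(y)=\partial_{\xi_1}f_{e'}(y),\qquad
\partial_{\xi_2}f_e(y)=\partial_{\xi_1}f_{e''}(y).\label{eq:agree}
\end{gather}
It makes 12 reads, all through triangular maps. If $G^t$ is satisfiable, then
$f_e(y)=y(\sigma,\tau)$ passes all tests, where $\sigma,\tau$ are the labels at
the ends of $e$.

Suppose an assignment fails a fraction $\theta$ of the tests. Call $e$
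\emph{sound} if (\ref{eq:own}) fails with probability less than $0.01$ over
$\alpha,\alpha',y$. All but a $100\theta$ fraction of the edges are sound. The
first equation holds with probability $(1+\sum\hat f^4)/2$, where $\hat f$ ranges
over the Fourier coefficients of $(-1)^{f_e}$. So a sound $f_e$ is within
distance $0.01$ of an affine function. If $H$ is its linear part, then for each
$\alpha$ we have $\partial_\alpha f_e(y)=H(\alpha)$ with probability at least
$0.98$.

The bilinear form $H(\alpha\alpha')+H(\alpha)H(\alpha')$ is therefore nonzero with
probability at most $0.07$. A nonzero bilinear form is nonzero with probability
at least $1/4$, so $H$ is multiplicative. Also $H(\chi_e)=1$. Hence $H$ is
evaluation at a pair $(\sigma_e,\tau_e)$ allowed by $e$.

If $e,e',e''$ are sound but $(\sigma_e,\tau_e)\ne(\sigma_{e'},\sigma_{e''})$, then
(\ref{eq:agree}) fails with probability at least $0.46$. For random $e$ and
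$\nu$, each of $e,e',e''$ is a uniform edge. So with probability $1-O(\theta)$
they are sound and the two pairs agree. Now $\omega^*=\omega+\nu$ is independent
of $e$. Fix its best value, and label each $v$ by $\sigma_{(\omega^*,v)}$ where
this is defined. This shows $\gap(G^t)=O(\theta)$, with an absolute constant.

Altogether, the new gap is at least $c\sqrt t\,\min(\rho,1/t)$, where $c>0$
depends only on $\Sigma$. Choose $t$ with $c\sqrt t\ge2$, put $\gamma_0=2/t$, and
let $D_0$ be the number of kinds in Step~3.
\end{proof}

\begin{lem}\label{lem:tri}
3-SAT instances of size $n$ reduce in polynomial time to Boolean systems with
arity $12$ and $O(1)$ kinds, on a space of size at most $n^{1+o(1)}$ and height
$O((\log\log n)^2)$. The gap is zero for satisfiable instances and at least a
constant $\gamma_0>0$ otherwise.
\end{lem}
\begin{proof}
We first route the constraints of (F1) through a fixed network, as in
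Polishchuk and Spielman~\cite{PS}. Pad the vertex set to $\Z_{2^\ell}$, with
$\ell$ minimal. Arrange the constraints on the pairs $(x,\pi_jx)$ for $O(1)$
permutations $\pi_j$. By Bene\v s's theorem~\cite{Ben}, each $\pi_j$ is a
composition of $m=2\ell-1$ permutations $\pi_{j,0},\ldots,\pi_{j,m-1}$, where
$\pi_{j,i}$ can change only bit $b_i$ and the sequence $(b_i)$ depends only on
$\ell$.

A variable $(i,x)\in\Z_m\times\Z_{2^\ell}$ holds one symbol for each $j$. For
$i<m-1$, its test checks that the $j$-th symbol equals the $j$-th symbol of
$(i+1,\pi_{j,i}x)$, for every $j$. For $i=m-1$, it checks instead that these two
symbols satisfy the original constraint belonging to this route. For $i=0$, it
also checks that all symbols of the variable are equal. The test reads only
$(i,x)$, $(i+1,x)$ and $(i+1,x\pm2^{b_i})$, so this is a system with one kind.
Each failed test affects $O(1)$ original constraints. The gap is thus zero or
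$\Omega(1/\log n)$.

Apply Lemma~\ref{lem:round} $O(\log\log n)$ times. The size grows by a factor
$2^{O((\log\log n)^2)}$, and the height is as claimed.
\end{proof}

\begin{lem}\label{lem:incr}
3-SAT instances of size $n$ reduce in polynomial time to collections of Boolean
variables and tests, both indexed by one linearly ordered set of size at most
$n^{1+o(1)}$, with the following properties. There are $O(1)$ strictly increasing
partial maps on this set, and each test reads its own images under those maps
that are defined at it. The gap is zero for satisfiable instances and at least a
positive constant otherwise.
\end{lem}
\begin{proof}
Take the system of Lemma~\ref{lem:tri} on $X=\prod_{i\le h}\Z_{n_i}$. A triangular
map would preserve the lexicographic order if it never wrapped around. We enlarge
the space to make wrapping rare. Put $\gamma_1=\gamma_0/73$, $L=4h$,
$K=\lceil2hL/\gamma_1\rceil$ and $Z=\prod_i\Z_{Kn_i}$. Write $\bar z$ for the image
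of $z\in Z$ in $X$.

Lift each triangular $\pi$ to the map $\tilde\pi$ that adds to $z_i$ the
representative of $\pi(\bar z)_i-\bar z_i$ in $[0,n_i)$. For an integer vector
$\lambda$, put $\lambda^*=(\lambda_in_i)_i$. The new kinds are the pairs
$(\kappa,\lambda)$ with $\lambda\in\{0,\ldots,L-1\}^h$. The test at $z$ applies the
old predicate $(\kappa,\bar z)$ to the lifted reads, and also checks that
$F(z)=F(z+\lambda^*)$. A satisfying assignment on $X$ lifts to one on $Z$.

Suppose $F$ fails a fraction $\theta$ of the new tests. Call $z$ \emph{steady} if
$F(z)=F(z+\lambda^*)$ for more than two thirds of the $\lambda$. At most a
$3\theta$ fraction of the points are not steady. Let $\mu\in\{0,1\}^h$. The sets
of points compared with $z$ and with $z+\mu^*$ overlap in a fraction at least
$1-h/L=3/4$. So if both points are steady, they agree with a common point, and
$F(z)=F(z+\mu^*)$.

Choose a random translate of the box $\prod_i[0,n_i)$ in $Z$. It contains exactly
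one point $z(x)$ over each $x\in X$, and $z(x)$ is uniform in $Z$ when $x$ is
uniform. Moreover, $\tilde\pi(z(x))=z(\pi x)+\mu^*$ for some $\mu\in\{0,1\}^h$.
Thus the assignment $x\mapsto F(z(x))$ fails an old test only if the lifted
predicate fails or one of 24 uniformly distributed points is not steady. This has
probability at most $73\theta$. For unsatisfiable instances, the new gap is
therefore at least $\gamma_1$.

View $Z$ as a box of integers in lexicographic order. On the points with
$z_i<(K-L)n_i$ for all $i$, no read wraps around. Each read is strictly increasing
there: if two points first differ in coordinate $i$, the same amounts are added to
their first $i$ coordinates. At all other points, replace the tests by tests that
read nothing and always pass. This changes a fraction at most $hL/K\le\gamma_1/2$
of the tests.

The number $D'$ of kinds is now unbounded. Repeat the kinds equally often if $D'$
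is too small for (F5). We merge them by the replacement construction for monotone
graphs of Dvir and Wigderson~\cite{DW}. Index the variables and tests by
$[D']\times Z$ in lexicographic order. The test $(\kappa,z)$ performs the previous
test of kind $\kappa$ at $z$ on the variables $\{\kappa\}\times Z$. It also checks
that variable $(\kappa,z)$ equals $(\psi_j\kappa,z)$ for each map $\psi_j$ of (F5)
that is defined at $\kappa$. All of these $O(1)$ reads are strictly increasing
partial maps, and satisfiability is preserved.

For fixed $z$, let $S\subseteq[D']$ be the set of indices with the minority value,
breaking ties arbitrarily. By (F5), at least $c|S|/\Delta$ of the tests at $z$
fail. The reads are injective. So if an assignment fails a fraction $\theta$ of the
tests, its majority values fail an $O(\theta)$ fraction of the previous tests. The
gap remains bounded below. Finally, $D'|Z|=O((KL)^h|X|)\le n^{1+o(1)}$.
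\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ord}]
Write each test from Lemma~\ref{lem:incr} as $O(1)$ clauses of three terms, using
$O(1)$ private auxiliary variables. Order the auxiliary variables after the
original ones, in the order of their tests. Use the same clause pattern for tests
with the same defined reads and the same predicate. There are $O(1)$ patterns.
Grouping the clauses by their pattern and their place in it gives a constant
number of ordered formulas $\Phi_1,\ldots,\Phi_E$ on the same ordered variables
$v_1,v_2,\ldots$. Their conjunction still has a constant gap. It remains to merge
them.

Order the literals as $v_1,\neg v_1,v_2,\neg v_2,\ldots$. Introduce a variable
$\var p\ell$ for each \emph{layer} $p\in[3E+1]$ and each literal $\ell$, in
lexicographic order, and let $\var p\bot$ mean $\bot$. For $a=1,\ldots,E$ in turn,
put $p=3a-2$ and list these four groups of clauses, each in its natural order:
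\[
\begin{array}{llll}
(\,\bot, & \neg\var p\ell, & \var{p+1}\ell\,) & \text{for all }\ell,\\
(\,\var p{\ell_1}, & \var{p+1}{\ell_2}, & \var{p+2}{\ell_3}\,) &
   \text{for all }(\ell_1,\ell_2,\ell_3)\in\Phi_a,\\
(\,\neg\var{p+1}\ell, & \var{p+2}\ell, & \bot\,) & \text{for all }\ell,\\
(\,\neg\var{p+2}\ell, & \bot, & \var{p+3}\ell\,) & \text{for all }\ell.
\end{array}
\]
End with the clauses $(\neg\var{3E+1}v,\,\neg\var{3E+1}{\neg v},\,\bot)$ for all
$v$. In each of the three places, the layers strictly increase from one group to
the next, and the variables increase within a group. So the resulting formula
$\Phi$ is ordered. Its size is linear in the number of tests. A satisfying
assignment of the $\Phi_a$ gives one of $\Phi$, by giving $\var p\ell$ the value of
$\ell$.

Conversely, take any assignment for $\Phi$, and give $v$ the value of
$\var{3E+1}v$. Call $v$ \emph{spoiled} if its final clause, or one of the
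implications for $v$ or $\neg v$, is falsified. If the variable of $\ell$ is not
spoiled and some $\var p\ell$ is true, then $\ell$ is true. Each variable occurs in
at most $3E$ clauses of the $\Phi_a$. Hence the number of clauses falsified in the
$\Phi_a$ is at most $3E$ times the number falsified in $\Phi$. So $\Phi$ has a
constant gap when the original instance is unsatisfiable.
\end{proof}

With Theorem~\ref{thm:ord} established, both parts of Theorem~\ref{thm:main} are
proved.

\end{document}
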